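# Geodesic concavity of chronological free entropy from one volume estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jekel proved that chronological free entropy is concave along Wasserstein geodesics, and that the free heat flow satisfies the evolution variational inequality. We derive both results, in their conditional form, from one elementary comparison of the volumes of two subsets of Euclidean space. The proof uses no transport duality, transport maps or Shannon entropy. Jekel's bounds and derivative formula along geodesics, and his chain rule, follow as corollaries.

## 1. Introduction

Jekel [J] introduced *chronological types*, which refine noncommutative laws. They carry a Wasserstein distance $d$, a heat flow $\nu\mapsto\nu_t$, and a microstates entropy $\chi^{\mathcal U}_{\mathrm{chron}}$. Section 3 recalls the definitions. The main result of [J] is a free analogue of McCann's displacement convexity theorem [Mc].

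**Theorem 1** (Jekel [J, §§7.3–7.4]). *Let $\mathcal M=(M_s)_{s\ge0}$ be a countably saturated stationary structure. Let $y$ be a finite or countable tuple in $M_0$, possibly empty. Consider types of $m$-tuples over $y$, and write $\chi=\chi^{\mathcal U}_{\mathrm{chron}}(\,\cdot\mid y)\in[-\infty,\infty)$.*

*(a) For all types $\nu,\sigma$ and all $t>0$,*
$$d(\nu_t,\sigma)^2+t\,\chi(\sigma)\ \le\ d(\nu,\sigma)^2+t\,\chi(\nu_t).\tag{EVI}$$

*(b) If $(x_0,x_1)$ is an optimal coupling and $x_s=(1-s)x_0+sx_1$, then $s\mapsto\chi(x_s)$ is concave on $[0,1]$.*

The two-time form of (a) follows from the semigroup property. In [J], (a) is printed with a factor $\frac12$ on the squared distances. That is the normalization for the flow $t\mapsto\nu_{2t}$; see Remark 7.

**Previous proofs.** There are two proofs of (b) in [J], and I know of no others.

The first uses Monge–Kantorovich duality for types, matrix approximations of semiconvex potentials and their gradients, and an infinitesimal change of variables for entropy. A separate argument handles the endpoints.

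The second is shorter. It uses the duality and measurable selection to lift an optimal coupling to an optimal coupling of random matrices, extending [J0]. It then expresses $\chi$ through Shannon entropy and passes to the limit in the classical EVI. This gives (a), and (b) follows by a theorem of Daneri and Savaré [DS].

Both proofs rest on a Łoś theorem for a quotient of a random matrix ultraproduct. The chain rule is proved separately, by stochastic control.

**What is new.** We prove (a) directly on microstate spaces. Let $B$ and $C$ be microstate spaces of $n\times n$ matrices for $\sigma$ and $\nu_t$. Let $u(X)$ be the probability that matrix Brownian motion started at $X$ lies in $C$ at time $t$. Every point of $B$ is within about $d(\nu,\sigma)$ of a point where $u$ is bounded below, and is at least about $d(\nu_t,\sigma)$ away from $C$. Up to negligible factors, this gives
$$e^{-n^2d(\nu,\sigma)^2/t}\operatorname{vol}B\ \lesssim\ \int_Bu^2\ \lesssim\ e^{-n^2d(\nu_t,\sigma)^2/t}\operatorname{vol}C .$$
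Taking logarithms gives (EVI).

Sections 2–4 carry this out. We take only definitions from [J], and we use no theorem of optimal transport, classical or free. The only random matrix input is that the norm of a normalized GUE matrix tends to $2$ in probability [AGZ].

Section 5 deduces the other two assertions of Jekel's concavity theorem, and the chain rule. The appendix checks that our form of the definitions agrees with his. The duality theorem and the stochastic control formula of [J] are neither used nor reproved.

## 2. The volume estimate

**Lemma 2.** *Let $W$ be a centered Gaussian vector in $\mathbb R^N$ with covariance $\tau I$. Let $B,C$ be bounded Borel sets, and let $a,b\ge0$ and $p>0$. Suppose that*

1. *every point of $B$ is within distance $a$ of a point $x$ with $\mathbb P(x+W\in C)\ge p$;*
2. *every point of $B$ is at distance at least $b$ from $C$.*

*Then*
$$\operatorname{vol}B\le p^{-2}\exp\Big(\frac{a^2-b^2}{\tau}+\frac{2a}{\sqrt{p\tau}}\Big)\operatorname{vol}C .$$

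*Proof.* Let $u_s=e^{s\Delta/2}1_C$, so that $u_\tau(x)=\mathbb P(x+W\in C)$.

Write a point of $B$ as $x+h$, where $|h|\le a$ and the event $A=\{x+W\in C\}$ has probability at least $p$. By Cauchy–Schwarz, $\mathbb E[\langle h,W\rangle\mid A]\ge-a\sqrt{\tau/p}$. Shifting the Gaussian density and applying Jensen's inequality conditionally on $A$ gives
$$u_\tau(x+h)=\mathbb E\big[1_A\,e^{\langle h,W\rangle/\tau-|h|^2/(2\tau)}\big]\ge p\exp\Big(-\frac{a}{\sqrt{p\tau}}-\frac{a^2}{2\tau}\Big).\tag{1}$$

Next put $c=b/\tau$, $\psi=c\min\{b,\operatorname{dist}(\cdot,C)\}$ and $E(s)=\int e^{2\psi}u_s^2$. The function $\psi$ is bounded and $c$-Lipschitz, and $u_s$ is a Schwartz function for $s>0$. Integration by parts gives
$$E'(s)=\int e^{2\psi}u_s\Delta u_s=\int e^{2\psi}\big(u_s^2|\nabla\psi|^2-|\nabla u_s+u_s\nabla\psi|^2\big)\le c^2E(s).$$
Since $E(0+)=\operatorname{vol}C$ and $\psi=cb$ on $B$,
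$$\int_Bu_\tau^2\le e^{-2cb+c^2\tau}\operatorname{vol}C=e^{-b^2/\tau}\operatorname{vol}C.\tag{2}$$
Square (1), integrate over $B$, and compare with (2). ∎

Both halves are classical. Estimate (1) is the Cameron–Martin shift, a Euclidean form of Wang's Harnack inequality [W]. Estimate (2) is the Davies–Gaffney bound [G, D], with its usual proof.

Bakry, Gentil and Ledoux [BGL, (12)] derive from a Harnack inequality a weaker relative of the classical EVI, with no term $d(\nu_t,\sigma)^2$. Here (2) supplies that term. The combination was suggested by the lower bounds on large deviation rates for Brownian particles in [ADPZ, DLR].

## 3. Definitions

For tuples in a tracial algebra, put $\langle x,w\rangle=\operatorname{Re}\sum_j\operatorname{tr}(x_j^*w_j)$ and $\|x\|_2^2=\langle x,x\rangle$. Let $D_r$ be the set of tuples whose entries have operator norm at most $r$. The algebra and the length of the tuples will be clear from context.

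The matrix algebra $\mathbb M_n$ carries its normalized trace, and volume refers to the inner product above. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. "For most $n$" means for all $n$ in some member of $\mathcal U$.

### Structures and formulas

A *structure* $\mathcal M$ is an increasing family $(M_s)_{s\ge0}$ of tracial von Neumann algebras, together with elements $z_{s,t,j}\in M_t$ for $s\le t$ and $j\in\mathbb N$. These satisfy
$$z_{r,s,j}+z_{s,t,j}=z_{r,t,j},\qquad \|z_{s,t,j}\|\le6\sqrt{t-s}.$$
Write $z_t=(z_{0,t,j})_{j\le m}$.

Let $Z_{t,1},Z_{t,2},\dots$ be independent centered Gaussian elements of $\mathbb M_n$ with covariance $(t/n^2)I$. Their real and imaginary parts are GUE matrices of variance $t$. Define $\widehat Z_{t,j}$ by clipping the spectra of these parts to $[-3\sqrt t,3\sqrt t]$. The corresponding $m$-tuples satisfy
$$\widehat Z_t\in D_{6\sqrt t},\qquad \mathbb P(\widehat Z_t\ne Z_t)\to0\quad(n\to\infty).\tag{3}$$

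A *formula* $\varphi$ has a value $\varphi^{[s]}$ on tuples from $M_s$ and a value $\varphi_n$ on tuples from $\mathbb M_n$. Formulas and their values are generated by four rules.

1. $\operatorname{Re}\operatorname{tr}p$ is a formula for every $*$-polynomial $p$.
2. A Lipschitz function of finitely many formulas is a formula.
3. The infimum or supremum of a formula over $D_r$ in one variable is a formula. The ball is taken in $M_s$ or in $\mathbb M_n$, respectively.
4. Given a formula $\varphi$, a time $t>0$ and indices $j_1,\dots,j_k$, there is a formula $\psi$ with
$$\psi^{[s]}(x)=\varphi^{[s+t]}(x,z_{s,s+t,j_1},\dots,z_{s,s+t,j_k}),\qquad \psi_n(X)=\mathbb E\,\varphi_n(X,\widehat Z_{t,j_1},\dots,\widehat Z_{t,j_k}).$$

By induction, polynomials may be substituted for free variables. Also by induction, the values of a formula on $D_r$ are bounded and $\|\cdot\|_2$-Lipschitz, uniformly in $s$ and $n$. We abbreviate $\varphi^{[0]}$ to $\varphi$.

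The structure is *stationary* if $\varphi^{[s]}=\varphi^{[0]}$ on $M_0$ for all $\varphi$ and $s$. We use *countable saturation* in the following form.

> **(S)** Let $\Phi$ be a family of formulas in a finite tuple $u$ and countably many fixed parameters from $M_0$. Suppose $\inf_{D_r}\max_{\varphi\in F}\varphi\le0$ for every finite $F\subseteq\Phi$. Then some $u\in D_r$ satisfies $\varphi(u)\le0$ for all $\varphi\in\Phi$.

### Types

From now on formulas may contain $y$ as a parameter. The *type* of $x\in M_s^k$ at time $s$ is the map $\varphi\mapsto\varphi^{[s]}(x)$. The time is $0$ unless stated otherwise. We write $\varphi(\mu)$ for the value of $\varphi$ on a type $\mu$, and freely evaluate functions of types on tuples. Set
$$d(\mu,\sigma)=\inf\{\|x-w\|_2:\ x,w\in M_0^m\text{ have types }\mu,\sigma\}.$$
A pair attaining the infimum is an *optimal coupling*.

**Lemma 3** (gluing). *Suppose $x\in M_s^k$, at time $s$, has the same type as $x'\in M_0^k$. For each $w\in D_r$ in $M_s$ there is $w'\in D_r$ in $M_0$ such that $(x,w)$, at time $s$, has the same type as $(x',w')$.*

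*Proof.* Put $c_\varphi=\varphi^{[s]}(x,w)$. For finite $F$, the formula $\inf_{u\in D_r}\max_{\varphi\in F}|\varphi(\cdot,u)-c_\varphi|$ vanishes at $x$, hence at $x'$. Apply (S). ∎

Thus one of the two tuples in the definition of $d$ can be prescribed, and $d$ satisfies the triangle inequality.

If $x\in M_0^m$ has type $\nu$, then $\nu_t$ is the type of $x+z_t$ at time $t$. For each $\varphi$, rule 4 gives a formula $P_t\varphi$ with
$$(P_t\varphi)(\nu)=\varphi(\nu_t),\qquad (P_t\varphi)_n(X)=\mathbb E\,\varphi_n(X+\widehat Z_t).\tag{4}$$
So $\nu_t$ depends only on $\nu$. Additivity of the increments gives $(\nu_s)_t=\nu_{s+t}$.

By stationarity and Lemma 3, for any finite tuple $x$ in $M_0$ there is $z\in D_{6\sqrt t}$ in $M_0$ such that $(x,z)$ has the type of $(x,z_t)$ at time $t$. We call $z$ a *copy of $z_t$ over $x$*. If $x$ has type $\nu$, then $x+z$ realizes $\nu_t$ in $M_0$. In particular, $\varphi(\nu_t)\to\varphi(\nu)$ as $t\downarrow0$ for every $\varphi$.

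### Entropy

A *model* of $y$ is a sequence of matrix tuples $Y^{(n)}$, each coordinate bounded in norm, such that $\lim_{\mathcal U}\varphi_n(Y^{(n)})=\varphi(y)$ for every formula in $y$ alone. If no model exists, then $\chi\equiv-\infty$ by definition and Theorem 1 is trivial.

So fix a model, and substitute it for $y$ in every $\varphi_n$. Since $\inf_{D_r}\varphi$ is a formula in $y$ alone,
$$\lim_{n\to\mathcal U}\ \inf_{D_r}\varphi_n=\inf_{D_r}\varphi.\tag{5}$$

A *test* for $\mu$ is a formula $\varphi$ with $\varphi(\mu)<0$. The maximum of two tests is a test. Put
$$\Gamma_R^n(\varphi)=\{X\in D_R\subseteq\mathbb M_n^m:\varphi_n(X)<0\},\qquad v_n(E)=n^{-2}\log\operatorname{vol}E+2m\log n .$$
The entropy is
$$\chi(\mu)=\inf_{\varphi(\mu)<0}V_R(\varphi),\qquad\text{where } V_R(\varphi)=\lim_{n\to\mathcal U}v_n(\Gamma_R^n(\varphi)).\tag{6}$$
If $\mu$ is realized in $D_r$, every cutoff $R\ge2r+4$ gives the same value, and this is the value defined in [J]. The appendix proves this.

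A test for $\nu$ is a test for $\nu_t$ when $t$ is small, and one cutoff serves for all $t\le1$. Hence
$$\limsup_{t\downarrow0}\chi(\nu_t)\le\chi(\nu).\tag{7}$$

## 4. Proof of Theorem 1

### Part (a)

Take $x,w\in M_0^m$ of types $\nu,\sigma$, and take $a>\|x-w\|_2$. Let $0<b<d(\nu_t,\sigma)$, or let $b=0$ if this distance vanishes. Let $\gamma_0$ be any test for $\nu_t$.

Choose $r$ so large that $x,w\in D_r$ and (6) holds for $\sigma$ and $\nu_t$ with every cutoff at least $r$. Put $R=r+6\sqrt t$.

**Step 1: separation.** There are tests $\beta$ for $\sigma$ and $\gamma$ for $\nu_t$ such that
$$\operatorname{dist}\big(\Gamma^n_R(\beta),\Gamma^n_R(\gamma)\big)\ge b\quad\text{for most }n.\tag{8}$$

This is trivial if $b=0$, so suppose $b>0$. A tuple on which all tests for a type $\mu$ are nonpositive has type $\mu$, because $|\varphi-\varphi(\mu)|-\varepsilon$ is always a test. So no pair $u,v$ with $\|u-v\|_2\le b$ makes all tests for $\nu_t$ nonpositive at $u$ and all tests for $\sigma$ nonpositive at $v$. By (S), there are tests $\gamma,\beta$ with
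$$\inf_{u,v\in D_R}\max\{\gamma(u),\ \beta(v),\ \|u-v\|_2^2-b^2\}>0 .$$
Now (5) gives (8). Replace $\gamma$ by $\max\{\gamma,\gamma_0\}$, which preserves (8), and put $C_n=\Gamma_R^n(\gamma)$.

**Step 2: heat flow.** By (4), $\alpha=P_t\gamma+\varepsilon$ is a test for $\nu$ for some $\varepsilon>0$. Let $K>0$ bound all the $|\gamma_n|$ on $D_R$. If $X\in\Gamma_r^n(\alpha)$, then $X+\widehat Z_t\in D_R$ and
$$-\varepsilon>\mathbb E\,\gamma_n(X+\widehat Z_t)\ge-K\,\mathbb P(X+\widehat Z_t\in C_n).$$
Put $p=\varepsilon/(2K)$. By (3), for all large $n$,
$$\mathbb P(X+Z_t\in C_n)\ge p\qquad\text{for every }X\in\Gamma_r^n(\alpha).\tag{9}$$

**Step 3: proximity.** The formula
$$\beta'(v)=\inf_{u\in D_r}\max\{\alpha(u),\ \|u-v\|_2^2-a^2\}$$
is a test for $\sigma$, as one sees by taking $v=w$ and $u=x$. Put $B_n=\Gamma_r^n(\max\{\beta,\beta'\})$. By the definition of $\beta'_n$, every point of $B_n$ is within distance $a$ of a point of $\Gamma_r^n(\alpha)$.

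**Conclusion.** For most $n$, Lemma 2 applies to $B_n$ and $C_n$ with $\tau=t/n^2$. It gives
$$v_n(B_n)\le v_n(C_n)+\frac{a^2-b^2}{t}+O(1/n).$$
Therefore $\chi(\sigma)\le V_R(\gamma_0)+(a^2-b^2)/t$. Take the infimum over $\gamma_0$. Then let $b$ tend to $d(\nu_t,\sigma)$, and take the infimum over $a,x,w$. This is (EVI). ∎

### Part (b)

This is the argument of Daneri and Savaré [DS]. Let $\mu(s)$ be the type of $x_s$, and let $L=\|x_1-x_0\|_2$. The triangle inequality forces $d(\mu(s),\mu(s'))=|s-s'|L$. So every subsegment is optimal, and it suffices to compare $\nu=\mu(s)$ with the two endpoints, for $0<s<1$.

Put $d_i=d(\nu_t,\mu(i))$ for $i=0,1$. Then $d_0+d_1\ge L$, so
$$(1-s)d_0^2+sd_1^2\ge s(1-s)(d_0+d_1)^2\ge s(1-s)L^2=(1-s)\,d(\nu,\mu(0))^2+s\,d(\nu,\mu(1))^2 .$$
Add (EVI) for $\sigma=\mu(0)$ and $\sigma=\mu(1)$, with weights $1-s$ and $s$. The display gives
$$(1-s)\chi(x_0)+s\chi(x_1)\le\chi(\nu_t).$$
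Let $t\downarrow0$ and use (7). ∎

## 5. Consequences

Nothing in this section is needed for Theorem 1. We continue to assume that $y$ has a model, and record four facts.

**(F1)** The function $t\mapsto\chi(\nu_t)$ is nondecreasing and right-continuous. This follows from (EVI) with $\sigma=\nu$, from (7), and from the semigroup property.

**(F2)** For $\lambda>0$, rescaling in (6) gives $\chi(\lambda x)=\chi(x)+2m\log\lambda$.

**(F3)** We have $z_t\perp M_0^m$ and $\|z_t\|_2^2\le2mt$. Indeed, the formulas $\sup_{u\in D_1}\langle u,z_t\rangle$ and $\|z_t\|_2^2$, with the supremum in $M_0$, have no free variables. Their matrix values are $0$ and $\mathbb E\|\widehat Z_t\|_2^2\le2mt$.

**(F4)** For $t>0$, we have $\chi(z_t)=m\log(2\pi t)+\|z_t\|_2^2/(2t)$.

To see this, apply Step 2 with $\nu$ the type of $0$ and $X=0$. For every test $\gamma$ for $z_t$, it shows that $\mathbb P(Z_t\in\Gamma_R^n(\gamma))$ is bounded below for most $n$. We may restrict to tests that force $\|X\|_2^2$ arbitrarily close to $\|z_t\|_2^2$. The claim then follows from the density of $Z_t$, which is $(n^2/2\pi t)^{mn^2}e^{-n^2\|X\|_2^2/(2t)}$.

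By (F4) and (EVI), $\chi(\nu_t)$ is finite for every $\nu$ and every $t>0$.

### 5.1 Bounds and derivative along a geodesic

Keep the notation of the proof of (b), and put $f(s)=\chi(x_s)$. The next two corollaries are the remaining assertions of the concavity theorem in [J, §7.3].

**Corollary 4.** *For $0\le s<s'\le1$,*
$$f(s')\ge f(s)+2m\log\frac{1-s'}{1-s},\qquad f(s)\ge f(s')+2m\log\frac{s}{s'} .$$
*In particular, $f$ is either identically $-\infty$ or finite on $(0,1)$.*

*Proof.* We first show that $\chi(x)\le\chi(x+w)$ for every optimal coupling $(x,w)$. Let $\sigma,\nu$ be the types of $x$ and $x+w$, and let $z$ be a copy of $z_t$ over $(x,w)$. If $x'$ has type $\sigma$, optimality gives $\langle x',w\rangle\le\langle x,w\rangle$. By (F3),
$$\|x+w+z-x'\|_2^2\ge\|w\|_2^2+2\langle x+z-x',w\rangle\ge\|w\|_2^2 .$$
So $d(\nu_t,\sigma)\ge\|w\|_2\ge d(\nu,\sigma)$. Now (EVI) and (7) give $\chi(\sigma)\le\chi(\nu)$.

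Optimality means maximizing the inner product, so it is preserved by positive rescaling of either tuple. For $s'<1$, apply the claim and (F2) to
$$x_{s'}=\frac{1-s'}{1-s}\,x_s+\frac{s'-s}{1-s}\,x_1 .$$
This gives the first inequality, which is trivial for $s'=1$. Reversing the geodesic gives the second. ∎

The derivative formula concerns a given pair of Kantorovich potentials. All we need is that $\phi_0,\phi_1$ are real functions of the type satisfying $\phi_0(u)+\phi_1(v)\ge\langle u,v\rangle$, with equality at $(x_0,x_1)$. For $0<s<1$, the function $\omega_s$ of [J, §7.3] is
$$\omega_s(u)=\inf_{v\in M_0^m}\Big[\frac{\|u-v\|_2^2}{2s}+\phi_0(v)-\frac{\|v\|_2^2}{2}\Big].$$
By Lemma 3, it depends only on the type of $u$.

**Corollary 5.** *Suppose $f$ is finite and differentiable at $s\in(0,1)$, and let $\nu=\mu(s)$. Then*
$$f'(s)=\lim_{t\downarrow0}\ell_t,\qquad\text{where }\ \ell_t=\tfrac2t\big[\omega_s(\nu_t)-\omega_s(\nu)\big].$$

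The upper and lower Laplacians in [J] are the upper and lower limits of $\ell_t$. So when $f$ is finite on $(0,1)$, both equal $f'(s)$ for all but countably many $s$.

*Proof.* Bound $\omega_s$ above by taking $v=x_0$. Bound it below by inserting $\phi_0(v)\ge\phi_0(x_0)+\langle v-x_0,x_1\rangle$ and minimizing the resulting quadratic in $v$. With $c=\phi_0(x_0)-\frac12\|x_0\|_2^2$, this gives
$$c+\frac{L^2}{2}-\frac{\|u-x_1\|_2^2}{2(1-s)}\le\omega_s(u)\le c+\frac{\|u-x_0\|_2^2}{2s}.$$
The two bounds agree at $x_s$. Expanding around that point,
$$-\frac{\|e\|_2^2}{2(1-s)}\le\omega_s(x_s+e)-\omega_s(x_s)-\langle x_1-x_0,e\rangle\le\frac{\|e\|_2^2}{2s}.$$
Hence, for $-s<h<1-s$ and every $u\in M_0^m$,
$$\|u-x_{s+h}\|_2^2\ge h^2L^2-2h\,[\omega_s(u)-\omega_s(x_s)].$$
Take the infimum over $u$ of type $\nu_t$, and apply (EVI) with $\sigma=\mu(s+h)$. The result is
$$f(s+h)\le\chi(\nu_t)+h\ell_t.$$
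Since $h$ can have either sign, (F1) shows that $\ell_t$ stays bounded as $t\downarrow0$. It also shows that every limit point is a supergradient of $f$ at $s$, and so equals $f'(s)$. ∎

### 5.2 Independence of the model and the chain rule

Theorem 1 was proved for each model of $y$ separately. This lets us replace the stochastic control argument of [J, §§5.2–5.3]: the inequality (EVI) determines the entropy up to a constant.

**Corollary 6.** *The entropy $\chi(\,\cdot\mid y)$ does not depend on the model of $y$. For finite tuples $x,w$ in $M_0$,*
$$\chi(x,w\mid y)=\chi(x\mid w,y)+\chi(w\mid y).$$

*Proof of independence.* Let $\chi,\chi'$ come from two models, and let $x,w\in M_0^m$ have types $\nu,\sigma$. As in the usual proof of contraction for gradient flows, we move one type at a time. Apply (EVI) for $\chi$ to move $\nu_s$, and then (EVI) for $\chi'$ to move $\sigma_s$. For $s,h>0$ this gives
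$$d(\nu_{s+h},\sigma_{s+h})^2-d(\nu_s,\sigma_s)^2\le h\big[\chi(\nu_{s+h})-\chi(\sigma_s)+\chi'(\sigma_{s+h})-\chi'(\nu_{s+h})\big].$$

Fix $0<a<b$ and put $I(x)=\int_a^b(\chi-\chi')(\nu_s)\,ds$. Sum the display over a partition of $[a,b]$ and let the mesh tend to zero. The Riemann sums converge by (F1), so
$$I(w)-I(x)\le d(\nu_a,\sigma_a)^2\le\|x-w\|_2^2 .$$
The last step uses a single copy of $z_a$ over $(x,w)$.

Subdividing the segment from $x$ to $w$ into $k$ equal parts gives $|I(w)-I(x)|\le\|x-w\|_2^2/k$. So $I$ is constant, and $I(0)=0$ by (F4). Thus $I\equiv0$ for all $a<b$. By right-continuity, $\chi(\nu_a)=\chi'(\nu_a)$ for all $a>0$, and then also for $a=0$.

*Proof of the chain rule.* If $y$ has no model, all three terms are $-\infty$. Otherwise fix a model and a large cutoff $R$.

Consider formulas with rational coefficients, radii and times, whose Lipschitz functions come from a fixed countable, locally uniformly dense family. They approximate every formula on $D_R\subseteq\mathbb M_n^k$, uniformly in $n$. This follows by induction from the uniform Lipschitz bounds, since $\widehat Z_t$ has the law of $\sqrt t\,\widehat Z_1$. By (5), the approximations also hold in $M_0$.

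Taking successive maxima of the tests in this countable family, we get tests $\varphi^1,\varphi^2,\dots$ for $(x,w)$ with nested microstate spaces. For each test $\varphi$ and all large $i$, they satisfy $\Gamma_R^n(\varphi^i)\subseteq\Gamma_R^n(\varphi)$ for every $n$. Choose tests $\psi^1,\psi^2,\dots$ for $w$ in the same way.

Suppose that for each $i$ we choose $W_{i,n}\in\Gamma_R^n(\psi^i)$ for most $n$. Such choices exist by (5). Let $i(n)$ be the largest $i\le n$ for which $W_{i,n}$ was chosen. Then $i(n)\to\infty$ along $\mathcal U$, so $(W_{i(n),n},Y^{(n)})$ is a model of $(w,y)$. By the first part, every such diagonal model computes the same number $c=\chi(x\mid w,y)$.

Write $S_n(\varphi,W)=v_n(\{X\in D_R:\varphi_n(X,W)<0\})$.

- Let $c'>c$. For some $i$ and most $n$, we have $S_n(\varphi^i,W)\le c'$ for all $W\in\Gamma^n_R(\psi^i)$. Otherwise a diagonal model of counterexamples would give $c\ge c'$. Apply Fubini to the test $\max\{\varphi^i,\psi^j\}$ and let $j\to\infty$. This gives $\chi(x,w\mid y)\le c'+\chi(w\mid y)$.

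- Let $c'<c$, and let $\varphi$ be any test for $(x,w)$. For some $i$ and most $n$, we have $S_n(\varphi,W)\ge c'$ for all $W\in\Gamma_R^n(\psi^i)$. Otherwise a diagonal model would give $c\le c'$. Fubini gives $V_R(\varphi)\ge c'+\chi(w\mid y)$.

Let $c'\to c$ in both bounds. If $c=-\infty$, the first alone suffices. ∎

**Remark 7** (the constant in (EVI)). Let $x$ have finite entropy, and let $\nu,\sigma$ be the types of $x$ and $2x$. Then $d(\nu,\sigma)\le\|x\|_2$. Comparing norms and using (F3),
$$d(\nu_t,\sigma)\ge2\|x\|_2-(\|x\|_2^2+2mt)^{1/2}.$$
So $d(\nu_t,\sigma)^2-d(\nu,\sigma)^2\ge-2mt+o(t)$, while $\chi(\nu_t)-\chi(\sigma)\to-2m\log2$. A factor $\frac12$ on the squared distances would force $\log2\le\frac12$, which is false. The inequality printed in [J] therefore needs Brownian motion run at twice the speed, and it is then exactly (EVI).

## Appendix. Agreement with the definitions in [J]

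**Formulas.** In [J], a formula is chronological if its quantifiers over the algebras $M_s$ appear in order of increasing $s$, from the outside in. Rules 1–4 produce such formulas.

Conversely, a chronological formula mentions finitely many times. Split its increments at those times and introduce them in order by rule 4. This expresses it by rules 1–4, except that rule 2 may involve continuous functions. These are locally uniform limits of Lipschitz functions, so the types and the stationarity condition are the same.

The microstate spaces of [J] use *restricted* formulas. They obey the same four rules, except that in rule 1 the polynomial is evaluated on the resolvents $(\operatorname{Re}x_j+i)^{-1}$ and $(\operatorname{Im}x_j+i)^{-1}$. For these, $\varphi_n$ is Jekel's $\Lambda^{(n)}_\varphi$. As in [J], the matrix value is attached to a construction of the formula. Interchanging rules 2 and 4 changes it by only $O(1/n)$, by the Gaussian Poincaré inequality.

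By Stone–Weierstrass, each kind of basic formula is uniformly approximable by the other kind on norm balls, in all tracial algebras at once. Quantified variables and increments stay in norm balls, so by induction the same holds for all formulas. The two classes therefore give the same types, the same models, and the same right side of (6) for each cutoff $R$.

**The cutoff.** Let $x\in D_r$ have type $\mu$. The definition in [J] is
$$\chi(\mu)=m\log2\pi+\tfrac12\|x\|_2^2+\inf_\varphi\lim_{n\to\mathcal U}n^{-2}\log\mathbb P\big(Z_1\in\Gamma^n_\infty(\varphi)\big),\tag{10}$$
where $\varphi$ ranges over restricted tests for $\mu$ and $\Gamma_\infty^n$ has no norm bound. We show that $\Gamma_\infty^n$ may be replaced by $\Gamma_R^n$ for any $R\ge2r+4$. The method is that of Voiculescu [V] and Belinschi–Bercovici [BB], also used in [J].

Define $g$ and $\theta$ by
$$g(0)=0,\qquad g'(s)=e^{-(|s|-r-1)_+},\qquad \theta(s)=\min\{1,(|s|-r)_+\}.$$
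Let $H_1,\dots,H_{2m}$ be the real and imaginary parts of a tuple $X$. Let $G(X)$ be obtained by applying $g$ to each $H_k$, and put $\Theta(X)=\sum_k\operatorname{tr}\theta(H_k)$. Then $G$ is an injective $C^1$ map of $\mathbb M_n^m$ into $D_R$, and $\Theta(x)=0$.

Fix a restricted test $\varphi$, and let $\rho$ be the density of $Z_1$. There is a constant $K$, independent of $n$ and $X$, such that
$$|\varphi_n(G(X))-\varphi_n(X)|\le K\Theta(X),\qquad \rho(G(X))\det DG(X)\ge e^{-Kn^2\Theta(X)}\rho(X).\tag{11}$$

For the first bound, note that $|(g(s)+i)^{-1}-(s+i)^{-1}|\le2\theta(s)$. Hölder's inequality then gives the bound for basic restricted formulas, and rules 2–4 preserve it.

For the second, the derivative of $H\mapsto g(H)$ in an eigenbasis of $H$ is entrywise multiplication by the divided differences $g^{[1]}(\lambda_i,\lambda_j)$ [B, Theorem V.3.3]. Since $g'$ is unimodal and at most $1$, these are at least $g'(\lambda_i)g'(\lambda_j)$. Hence
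$$\frac{\rho(G(X))\det DG(X)}{\rho(X)}\ge\exp\Big(-n^2\sum_k\operatorname{tr}\kappa(H_k)\Big),\qquad \kappa(s)=2(|s|-r-1)_+-\frac{s^2-g(s)^2}{2}.$$
The function $\kappa$ vanishes on $[-r-1,r+1]$ and is bounded above. So $\kappa\le K\theta$ for large $K$, which proves (11).

The function $\theta$ is continuous on $\mathbb R\cup\{\infty\}$. By Stone–Weierstrass, for each $\varepsilon>0$ there is a basic restricted formula $\eta$ with $\Theta\le\eta<\Theta+\varepsilon$ everywhere. For small $\varepsilon$, the formula $\psi=\max\{\varphi+K\varepsilon,\ \eta-\varepsilon\}$ is a test for $\mu$. By (11), $G$ maps $\Gamma_\infty^n(\psi)$ into $\Gamma_R^n(\varphi)$, and
$$\mathbb P\big(Z_1\in\Gamma_R^n(\varphi)\big)\ge e^{-K\varepsilon n^2}\,\mathbb P\big(Z_1\in\Gamma_\infty^n(\psi)\big).$$
Let $\varepsilon\downarrow0$. Since also $\Gamma_R^n\subseteq\Gamma_\infty^n$, the cutoff does not change (10).

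With the cutoff in place we may use polynomial formulas, and restrict to tests forcing $\|X\|_2^2$ arbitrarily close to $\|x\|_2^2$. Since $\rho(X)=(n^2/2\pi)^{mn^2}e^{-n^2\|X\|_2^2/2}$, formula (10) becomes (6). ∎
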